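\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\HD{\mathit{HD}}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fm{\mathfrak m}
\def\eps{\varepsilon}
\def\Fr{\mathrm{Fr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Finiteness theorems for hypergeometric modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

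\begin{abstract}
Many Hecke eigenforms have been found inside hypergeometric Galois representations, each for a special choice of parameters and argument. We show that in every length the supply is finite. As the parameters range over all rational numbers and the argument over all algebraic numbers of bounded degree, only finitely many non-CM newforms of weight at least three occur, up to twist. We also prove an open image theorem whose finite set of exceptional arguments does not depend on the parameters. The proofs combine contiguity relations, the $p$-adic analyticity of Frobenius in the parameters, and the equidistribution of conjugate data.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hypergeometric motives are a rich source of explicit instances of Langlands reciprocity. Their Frobenius traces are character sums that can be written down, their periods are classical special functions, and they come in infinite families of every rank \cite{RRV}. Now and then one of them contains the Galois representation of a classical modular form. Each such coincidence gives a formula for Fourier coefficients, and often supercongruences and $L$-values as well. In this paper we ask how many modular forms can be reached in this way.

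We begin with some notation. A \emph{hypergeometric datum} of length $n$ is a pair $\HD=\{\boldsymbol\alpha,\boldsymbol\beta\}$ of multisets of $n$ rational numbers, with $\beta_1=1$. All data are assumed to be \emph{primitive}, meaning that $\alpha_i-\beta_j\notin\Z$ for all $i,j$. Let $M=M(\HD)$ be the least common denominator of the parameters. For a nonzero algebraic number $\lambda$, Katz \cite{Katz} constructed an $\ell$-adic representation $\rho_{\{\HD;\lambda\}}$ of the absolute Galois group of $\Q(\zeta_M,\lambda)$. It has dimension $n$, or $n-1$ if $\lambda=1$, and its traces are finite field analogues of ${}_nF_{n-1}$. We write $\rho_f$ for the Deligne representation of a newform $f$.

The standard example is $\HD=\{\{\frac12,\frac12,\frac12,\frac12\},\{1,1,1,1\}\}$. Ahlgren and Ono \cite{AO} showed that in this case
\[
\tr\rho_{\{\HD;1\}}(\mathrm{Frob}_p)=a_p(f_{8.4.a.a})+p
\]
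for odd $p$. This is one of fourteen data over $\Q$ which give weight four forms at $\lambda=1$ \cite{LTYZ}. Allen, Grove, Long, and Tu \cite{AGLT} introduced a method which constructs the eigenform from the datum. It applies to data not defined over $\Q$, such as $\{\{\frac12,\frac12,\frac14\},\{1,1,\frac34\}\}$, which gives $f_{32.3.c.a}$, and it has since produced many more cases \cite{GLRT,MB}. Other arguments contribute too. A weight three form appears at $\lambda=-1$ \cite{MP}, and weight four forms appear at other isolated rational arguments \cite{BKSZ}. The following special case of our main result, Theorem~\ref{thm:main}, says that in each length the list comes to an end.

\begin{theorem}\label{thm:intro}
Fix $n$. Up to twisting by Dirichlet characters, there are only finitely many non-CM newforms $f$ of weight at least three with the following property. For some datum $\HD$ of length $n$, some $\lambda\in\Q^\times$, some number field $K$, and some $\ell$-adic character $\chi$ of $G_K$, the representation $\chi\otimes\rho_f|_{G_K}$ is a subquotient of $\rho_{\{\HD;\lambda\}}|_{G_K}$.
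\end{theorem}

The point is that the datum and the argument vary at the same time. For one fixed datum, finiteness follows from the open image theorem of Cadoret and Tamagawa \cite{CT}. The classical results in which the denominator is unbounded, such as those of Beukers and Heckman on finite monodromy \cite{BH} and of Aoki on Jacobi sums \cite{Aoki}, concern properties that can be read from Hodge numbers. Hodge numbers do not depend on $\lambda\ne1$, so they cannot detect a modular constituent.

\begin{remark}
Weight two must be excluded because of the Legendre family. Our proof does not list the forms in Theorem~\ref{thm:intro}, and it does not decide whether their number stays bounded as $n$ grows.
\end{remark}

Our tools are the Galois theory of contiguity relations (\S\ref{sec:contiguity}), Frobenius structures on twisted de Rham cohomology (\S\ref{sec:frob}), and a general position theorem for Hodge filtrations (\S\ref{sec:position}). The first builds on the Mellin transforms of Loeser--Sabbah and Gabber--Loeser \cite{LoS,GL}, and the second on Dwork's Boyarsky principle \cite{Dwork}. The idea of playing the purity of a global subrepresentation against the position of the Hodge filtration comes from Lawrence and Venkatesh \cite{LV}. Lawrence and Sawin \cite{LS} combined that idea with twists by torsion characters and their Tannakian groups.

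\section{Statement of Results}

\subsection{Notation and monodromy}

Fix embeddings of $\overline\Q$ into $\C$ and into each $\overline\Q_\ell$. Unless a group is named, a Galois representation is a representation over $\overline\Q_\ell$ of an open subgroup of $G_\Q$, which we shrink freely. Let $\fa(V)$ be the Lie algebra of the Zariski closure of its image, and let $r(V)$ be the rank of a Levi subalgebra of $\fa(V)$.

\begin{defn}
A non-CM newform $f$ of weight at least two \emph{occurs} in $V$ if $r(V\oplus\rho_f)=r(V)$.
\end{defn}

We have $\fa(\rho_f)=\mathfrak{gl}_2$ by \cite{Ribet}. So the condition says that the simple quotient $\Ad\rho_f\cong\mathfrak{sl}_2$ of $\fa(V\oplus\rho_f)$ is already a quotient of $\fa(V)$. It holds whenever a twist of $\rho_f$ is a subquotient of $V$.

Only finitely many twist classes occur in a given $V$. Indeed, $\fa(V)$ has finitely many simple quotients. A Lie algebra isomorphism $\Ad\rho_f\cong\Ad\rho_{f'}$ which is equivariant for an open subgroup is unique, hence $G_\Q$-equivariant, and then $f'$ is a twist of $f$.

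The next lemma, essentially due to Serre and Hui \cite{Hui}, lets us test occurrence at any prime.

\begin{lemma}\label{lem:indep}
For a compatible system $(V_\ell)$ of de Rham representations, $r(V_\ell)$ does not depend on $\ell$.
\end{lemma}
\begin{proof}
We may assume that the $V_\ell$ are semisimple. The rank of the monodromy group is the dimension of the Zariski closure of the set of Frobenius polynomials, so it is independent of $\ell$. Shrink the Galois group so that the monodromy group at $\ell$ is connected, and take a basis of its characters. These are de Rham, so they come from algebraic Hecke characters and lie in compatible systems. Adding them to $V$ does not raise the rank at $\ell$, hence not at any $\ell'$. So the center at $\ell'$ has at least the dimension of the center at $\ell$, and we conclude by symmetry.
\end{proof}

Let $\fm=\fm_{\HD}$ be the Lie algebra of the monodromy group of the hypergeometric equation. This group is irreducible and is normalized by the Galois group, so
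\begin{equation}\label{eq:upper}
\fa(\rho_{\{\HD;\lambda\}})\subset\fm\oplus\{\text{scalars}\}\qquad(\lambda\neq1).
\end{equation}
We say that $\HD$ has \emph{large monodromy} if the group is infinite and $\HD$ is not Kummer induced, that is, not invariant modulo $\Z$ under a nontrivial translation. Then $\fm$ is $\mathfrak{sl}_n$, $\mathfrak{sp}_n$, or $\mathfrak{so}_n$ by \cite[Theorem 6.5]{BH} and \cite[Theorem 3.5.8]{Katz}. Kummer induction and the choice among these three algebras are decided by which members of a finite list of linear forms in the parameters are integers.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $n,d\ge1$. Consider all data $\HD$ of length $n$ and all $\lambda\neq0$ with $[\Q(\lambda):\Q]\le d$.
\begin{enumerate}
\item There is a constant $M_0=M_0(n,d)$ such that every non-CM newform of weight at least two which occurs in $\rho_{\{\HD;\lambda\}}$ also occurs in $\rho_{\{\HD';\lambda\}}$ for a datum $\HD'$ of length $n$ with $M(\HD')\le M_0$.
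\item Up to twist, only finitely many non-CM newforms of weight at least three occur in these representations.
\end{enumerate}
\end{theorem}

The same method shows that the exceptional arguments of all the data of a given length with large monodromy lie in one finite set.

\begin{theorem}\label{thm:open}
Let $n\ge2$ and $d\ge1$. There is a finite set $\Lambda(n,d)\subset\overline\Q$ with the following property. Let $\HD$ be any datum of length $n$ with large monodromy, and let $\lambda\notin\Lambda(n,d)$ have degree at most $d$. Then $r(\rho_{\{\HD;\lambda\}})$ equals the rank of $\fm_{\HD}$ for every $\ell$. Moreover,
\[
\fa(\rho_{\{\HD;\lambda\}})\supset\fm_{\HD}
\]
for every $\ell$ if $\fm_{\HD}=\mathfrak{sl}_n$, and for at least one $\ell$ in the other two cases.
\end{theorem}

Both theorems are proved by descent on the denominator. A datum $s$ with a large denominator lies in a linear family $C$ of much smaller complexity, in which its conjugates are equidistributed. The contiguity relations along $C$ form a system of difference equations, with a Galois group $G$. The tensors fixed by $G$ give the same Galois representation at all points of $C$, so they are already present at a datum of smaller denominator.

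The rest is controlled at a single prime $p$. Crystalline Frobenius carries $s$ to $ps$, which shifts the base $p$ digits of $s$, and changing one digit multiplies Frobenius by a contiguity matrix. The digits of the conjugates of $s$ are random. This forces the Hodge filtrations along a Frobenius orbit into general position relative to $G$.

\subsection{The general position theorem}

We regard a datum as a point $s\in\Q^e$, with denominator $M(s)$, and write $V_s$ for the pure part of $\rho_{\{\HD;\lambda\}}$; see \S\ref{ss:euler}. A \emph{flat} is a rational affine subspace
\[
C=\{b+u\cdot w\},\qquad u\cdot w=w_1u_1+\dots+w_ku_k,
\]
where $u_1,\dots,u_k$ is a basis of the integer vectors parallel to $C$. In \S\ref{ss:group} we attach to $s\in C$ a reductive group $G_s\subset\mathrm{GL}(V_s)$, the \emph{contiguity group} of $C$.

\begin{defn}
A point $s=b+u\cdot w$ is \emph{$(Q,A)$-generic} in $C$ if $k\geq1$, $Q\ge A$, the denominator of $b$, the entries of the $u_i$, and $\log M(s)$ are at most $Q$ in absolute value, and
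\[
\nu\cdot w\notin\Z\quad\text{for all }\nu\in\Z^k\text{ with }0<|\nu|\le Q^A.
\]
\end{defn}

Each $\sigma\in G_\Q$ gives an embedding of $\overline\Q$ into $\overline\Q_p$. A $p$-adic de Rham representation $W$ has a filtered $\overline\Q_p$-vector space $D_\sigma(W)$ at this embedding. We call the jumps of the filtration the \emph{Hodge degrees} of $W$ at $\sigma$. A \emph{tensor space} of $V$ is a finite direct sum of spaces $V^{\otimes i}\otimes(V^\vee)^{\otimes j}$.

\begin{theorem}\label{thm:position}
Fix $n$, $d$, $N$, $\eps>0$, and a type of tensor space $T$. There is a constant $A$ such that, whenever $s$ is $(Q,A)$-generic in a flat $C$, some prime $p$ has the following property. Let $\lambda$ have degree at most $d$, form $T$ from the $p$-adic representation $V_s$, and let $\rho$ be a de Rham representation of $G_\Q$ with $\dim(T\otimes\rho)\le N$. Let $\mathsf L\subset T\otimes\rho$ be a Galois-stable line, and let $\mathsf X$ be the span of its translates under $G_s^0$. Then for all $\sigma\in G_\Q$ outside a set of Haar measure $\eps$, the Hodge degree of $\mathsf L$ at $\sigma$ is the least Hodge degree of $\mathsf X$ at $\sigma$.
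\end{theorem}

The main difficulty is the uniformity in $\lambda$. At every prime available to us, $\lambda$ may be arbitrarily close to a singular point, or to a point where the contiguity group shrinks. Then no fixed $p$-adic precision is enough. Lemmas~\ref{lem:A} and~\ref{lem:model} allow us to work with a fixed \emph{relative} precision instead.

\section{Euler integrals and contiguity}\label{sec:contiguity}

\subsection{The Euler families}\label{ss:euler}

Put $m=n-1$, $s=(\boldsymbol\alpha,\boldsymbol\beta)$, and
\[
U_t=\{x\in(\mathbb G_m\setminus\{1\})^n: x_1\cdots x_n=t\},\qquad F^s=\prod_{i=1}^n x_i^{\alpha_i}(1-x_i)^{\beta_i-\alpha_i}.
\]
Up to semisimplification, $\rho_{\{\HD;\lambda\}}$ is $H^m_c(U_\lambda,\cL_s)$, where $\cL_s$ is the Kummer sheaf of $F^s$ \cite[Chapter 8]{Katz}. We drop the normalization $\beta_1=1$, which only introduces twists of finite order. We may assume that the dimension is at least two.

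Cut the fan of $(\P^1)^n$ by the hyperplane on which the coordinates sum to zero. The rays are then the $\pm e_i$ and $e_i-e_j$, a totally unimodular system. So a projective triangulation without new rays gives a smooth toric variety with a morphism $t$ to $\P^1$. Add the divisors $x_i=1$ to the boundary and blow up $(1,\dots,1)$. The result is a semistable family over $\P^1_\Z$, smooth outside $t=0,1,\infty$, with a normal crossings boundary. The orders of $F^s$ along the horizontal components are $\alpha_i-\beta_j$ for $i\ne j$, and $\beta_i-\alpha_i$. Along the exceptional divisor the order is $\sum(\beta_i-\alpha_i)$.

We obtain three smooth projective families $X\to B$, each with a relative normal crossings divisor $D=\sum D_j$.
\begin{enumerate}
\item[(I)] $B=\P^1\setminus\{0,1,\infty\}$, and $D$ is the horizontal boundary.
\item[(II)] $B=\{1\}$, $X$ is the closure of $U_1$, and $D=X\setminus U_1$.
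\item[(III)] As in (II), but $\sum(\beta_i-\alpha_i)=0$ and the exceptional divisor is removed from $D$.
\end{enumerate}
In each case $F^s=F_1^{s_1}\cdots F_e^{s_e}$ for units $F_i$ on $U=X\setminus D$ and $s\in\Q^e$. Let $L_j(s)$ be the order of $F^s$ along $D_j$. We call $s$ \emph{nonresonant} if no $L_j(s)$ is an integer. Modulo integers, every pair $(\HD,\lambda)$ is a nonresonant point of one of the three families. For such $s$ we put
\[
V_s=H^m_c(U,\cL_s)=H^m(U,\cL_s),
\]
taken in the fibre at $\lambda$. These representations are de Rham and pure, they form compatible systems, and $V_s^\vee=V_{-s}(m)$. In case (III), $V_s$ and $\rho_{\{\HD;1\}}$ differ by a Jacobi sum character coming from the exceptional divisor, which does not affect $r$.

\subsection{Twisted de Rham cohomology}\label{ss:dR}

A \emph{chamber} is a nonempty set of nonresonant $s$ with a given divisor $E=\sum\lfloor L_j(s)\rfloor D_j$. With $s$ now a vector of indeterminates, put
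\[
H_E=\mathbb H^m\bigl(X,\ \Omega^\bullet_{X/B}(\log D)(E)[s],\ d+d\log F^s\bigr).
\]
At a rational point of the chamber this complex computes the de Rham realization of $V_s$. There its Hodge spectral sequence degenerates and gives the Hodge filtration \cite[Theorem 3.2]{EV}. Such points are Zariski dense, so the sequence degenerates identically. Hence $H_E$ commutes with base change and has an $\cO_B[s]$-basis adapted to the filtration. There are finitely many chambers modulo $\Z^e$. We choose bases for those and transport them by multiplication by $F^u$, $u\in\Z^e$. All of this holds over $\Z_p$ for large $p$.

Changing $E$ by $D_j$ is a quasi-isomorphism once the relevant residue $L_j(s)+i$ is inverted \cite[2.10]{EV}. So after inverting all $L_j(s)+i$ with $i\in\Z$, the $H_E$ become a single module $\cH$, the twisted cohomology of $U$. We fix a basis of $\cH$. In case (I) we take the classical basis $\omega,\theta\omega,\dots,\theta^{m}\omega$, where $\theta=t\,d/dt$ and $\omega=d\log x_2\cdots d\log x_n/\prod(1-x_i)$ satisfies
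\begin{equation}\label{eq:ode}
\prod_i(\theta-\alpha_i)\,\omega=t\prod_i(\theta-\beta_i+1)\,\omega.
\end{equation}
Multiplication by $F^{-u}$ gives horizontal isomorphisms $\cH_s\to\cH_{s+u}$. These are the contiguity relations. On a flat we write
\[
A_\delta(w,t):\cH_{w}\longrightarrow\cH_{w+\delta}\qquad(\delta\in\Z^k)
\]
for the matrix of the shift by $u\cdot\delta$.

Put $\square_j=\{0,\dots,j\}^k$. We use the following observation several times.

\begin{lemma}\label{lem:cube}
Let $\Z^k$ act semilinearly on a vector space of dimension $j$. Then the intersection, or the span, of the translates of a subspace by $\square_j$ equals that of all its translates.
\end{lemma}
\begin{proof}
The intersections over $\square_0,\square_1,\dots$ decrease. As soon as two consecutive ones agree, they are stable under $\Z^k$. Spans are treated dually.
\end{proof}

\subsection{The contiguity group}\label{ss:group}

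Fix $\lambda$ and a flat $C$ containing a nonresonant point. Let $\cO_C$ be $\C[w]$ with all $L_j+i$ inverted. Every $\Z^k$-orbit is Zariski dense, so finitely generated $\Z^k$-equivariant $\cO_C$-modules are locally free. They form a Tannakian category with a fibre functor at each nonresonant $s\in C$. Let $G\subset\mathrm{GL}(\cH_s)$ be the group of $\cH$.

\begin{proposition}\label{prop:invariants}
The group $G$ is reductive. Its invariants in $\cH_s$ are the classes supported on
\[
Z=\{F^{u_1}=\dots=F^{u_k}=1\}\subset U.
\]
The same holds for $\cH^{\otimes i}\otimes(\cH^\vee)^{\otimes j}$, viewed as a K\"unneth summand for $U^{i+j}$. If only the shifts in $h\Z^k$ are used, the resulting group contains $G^0$.
\end{proposition}
\begin{proof}
On cohomology with supports in $Z$, the binomial series for $F^{u\cdot w}$ acts and trivializes the shifts. So classes supported on $Z$ are invariant.

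For the converse, choose a smooth $\widetilde U\supset U$ which maps to $X$ and on which $(F^{u_1},\dots,F^{u_k})$ extends to a proper map $\pi$ to $\mathbb G_m^k$. Let $\mathcal N$ be the intermediate extension to $\widetilde U$ of the connection $d+d\log F^b$, which has finite monodromy. By the decomposition theorem \cite{BBD}, $\pi_+\mathcal N$ is a direct sum of shifted simple $\mathcal D$-modules. The ring of differential operators on $\mathbb G_m^k$ is $\C[w]\rtimes\Z^k$. Under this identification, the global sections of the degree zero part of $\pi_+\mathcal N$ form the middle de Rham cohomology $\widetilde H$ of $\mathcal N[w]F^{u\cdot w}$ \cite{LoS}. Thus $\widetilde H$ is semisimple.

For very negative $E$ the logarithmic complex maps to the de Rham complex of $\mathcal N[w]F^{u\cdot w}$. Hence the restriction $\widetilde H\otimes\cO_C\to\cH$ is surjective, $\cH$ is semisimple, and $G$ is reductive. A simple summand of $\widetilde H$ whose localization is trivial is isomorphic to $\C[w]$, which is the delta module at $1$. It dies on the complement of $\pi^{-1}(1)$, so the invariants are supported on $Z$. The same argument applies to $U^{i+j}$.

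Finally, the group for $h\Z^k$ is also reductive, by the same proof. Its invariants in a tensor space span a sum of rank one modules of finite order, so they are fixed by $G^0$.
\end{proof}

We now define $G_s\subset\mathrm{GL}(V_s)$ as the group fixing all \'etale tensors with these supports. Let $\fg_s$ be the derived algebra of its Lie algebra.

\begin{corollary}\label{cor:constant}
The Galois group normalizes $G_s$. Up to extension of scalars, the pair $(G_s,V_s)$ depends neither on $\ell$ nor on the nonresonant point $s\in C$. For each $\ell$ there is a Galois representation $\Theta$, independent of $s$, and a natural map
\begin{equation}\label{eq:constant}
\fa(V_s)\longrightarrow\fg_s\oplus\fa(\Theta)
\end{equation}
which has abelian kernel and is onto the second factor.
\end{corollary}
\begin{proof}
Classes with given supports form a Galois-stable subspace, and they correspond under the comparison isomorphisms. The Kummer coverings of the $F^{u_i}$ have a canonical section over $Z$. So by \'etale excision, cohomology with supports in $Z$ is independent of $s\in C$. The kernel of its map to the tensor space is independent of $s$ too, since this holds on the de Rham side. Take for $\Theta$ a finite sum of the images, large enough to have pointwise stabilizer $G_s$. The first component of \eqref{eq:constant} is the adjoint action on $\fg_s$. The kernel lies in the center of $\operatorname{Lie}G_s$.
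\end{proof}

\section{Frobenius structures}\label{sec:frob}

In this section and the next we keep the setting of Theorem~\ref{thm:position}. Implied constants depend only on $n,d,N,\eps,T$. The prime $p$ does not divide $M(s)$ and exceeds every quantity $Q^{O(1)}$ that appears. Absolute values of vectors and matrices are $p$-adic supremum norms. All matrices are extended from $V_s$ to $T$ by tensor operations, and $\tau=\dim T$.

\subsection{Conjugates and digits}

Fix an arithmetic Frobenius $\Fr\in G_{\Q_p}$ and put $\sigma^+=\Fr^{-1}\sigma$. The operator $\Fr^{-1}\varphi$ on $B_{\mathrm{st}}$, with $\log p=0$, gives linear isomorphisms
\[
\varphi_\sigma:D_\sigma(W)\longrightarrow D_{\sigma^+}(W).
\]
They are functorial and compatible with tensor products, but not with the filtrations. If $W$ is a representation of $G_\Q$, then $D_\sigma(W)$ and $\varphi_\sigma$ do not depend on $\sigma$.

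We apply the $p$-adic comparison theorem \cite{Tsuji,Beilinson} to the Kummer coverings of $U$. It shows that $D_\sigma(V_s)$ is the fibre of $\cH$ at $(c_\sigma s,\sigma\lambda)$. Here $c_\sigma\in\widehat\Z^\times$ is, up to a sign convention, the inverse of the cyclotomic character, and $c_{\sigma^+}=pc_\sigma$ modulo integers prime to $p$. The comparison respects supports. So it carries $G_s$ to the contiguity group of the conjugate flat at $\sigma\lambda$.

Write $c_\sigma s\equiv b_\sigma+u\cdot w_\sigma$ modulo $\Z^e$, where $b_\sigma$ is a fixed bounded representative of $c_\sigma b$ and $w_\sigma\in[0,1)^k$. Then
\[
w_{\sigma^+}=pw_\sigma-a_\sigma\qquad\text{with a \emph{digit} }a_\sigma\in\square_{p-1}.
\]
Thus $a_\sigma$ determines the real position of $w_\sigma$ to within $1/p$, and it determines $w_{\sigma^+}$ modulo $p$. A superscript $+$ will always refer to the data at $\sigma^+$.

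\subsection{Residue discs}

Consider case (I) and put $t=\sigma\lambda$. A \emph{center} for $t$ is a point $t_0$ in the same residue disc which is unramified over $\Q_p$. If the disc contains $0$, $1$, or $\infty$, we require $t_0$ to be that point. Put $z=t-t_0$, or $z=1/t$ at infinity. Then $|z|\le p^{-1/d}$. We take $t_0^+=\Fr^{-1}t_0$.

In our basis the connection has at most a logarithmic pole at $t_0$. By \eqref{eq:ode}, its exponents are, up to sign, the $\alpha_i$ at $0$, the $\beta_i-1$ at $\infty$, and $0,\dots,0,\sum(\beta_i-\alpha_i)-n$ at $1$. For each of these centers we choose the representatives $b_\sigma$ so that no two exponents, as functions of $w$, differ by a nonzero integer. The horizontal sections are then the columns of
\[
g(w,z)\,z^{R(w)},\qquad g=1+g_1(w)z+g_2(w)z^2+\cdots.
\]
The eigenvalues $\mu$ of $R$ are affine functions of $w$. Let $e_\nu$ be the sum of the spectral projectors for those $\mu$ with linear part $\nu$. At a nonsingular center $R=0$. In cases (II) and (III) we put $z=0$, $R=0$, and $g=1$, and we count the center as nonsingular. We read $z^0$ as $1$.

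A \emph{wall of level $|i|$} is a nonzero affine function of $w$ of the form $L_j+i$ or $\mu-\mu'+i$, with $i\in\Z$. The usual recursion shows that $g_1,\dots,g_j$ have degree $O(j)$ and a common denominator which is a product of $O(j)$ walls of level at most $j$, each with bounded multiplicity. The same holds for $g^{-1}$.

Contiguity is horizontal, so
\begin{equation}\label{eq:limit}
A_\delta(w,t)=g(w+\delta,z)\Bigl(\sum_\nu z^{\nu(\delta)}A^0_\delta(w)e_\nu\Bigr)g(w,z)^{-1}
\end{equation}
for matrices $A^0_\delta(w)$ which intertwine the spectral projectors and the nilpotent parts of $R$. At a nonsingular center $A^0_\delta(w)=A_\delta(w,t_0)$.

Suppose the entries of $\delta$ are $Q^{O(1)}$. Then $A_\delta$ is a product of $Q^{O(1)}$ translates of fixed matrices. So its degree and logarithmic height are $Q^{O(1)}$. Its denominator involves only $t$, $1-t$, finitely many fixed primes, and walls of level $Q^{O(1)}$. At a singular center the same holds for $A^0_\delta$, as one sees by extracting coefficients in \eqref{eq:limit}.

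\subsection{Frobenius as a function of the parameters}

Let $\mathbb D$ be the polydisc $|w|\le p^{1/2}$. Put $\Gamma_\sigma=g(w_\sigma,z)z^{R(w_\sigma)}$. At a singular center, the rational powers of $z$ are defined by applying $\sigma$ to fixed compatible roots of $\lambda$ or $\lambda-1$, and the nilpotent part of $R$ contributes through $\log z$.

\begin{proposition}\label{prop:frob}
For each digit $a$ there is a meromorphic matrix $\Phi_a(w)$ on $\mathbb D$ with the following properties, where $w^+=pw-a$.
\begin{enumerate}
\item Each of $\Phi_a^{\pm1}$ is an analytic matrix divided by $Q^{O(1)}$ walls in $w$ and $w^+$, of level $Q^{O(1)}$. The analytic matrix is bounded by $p^{Q^{O(1)}}$ on $\mathbb D$, and by $p^{O(1)}$ for $|w|\le1$.
\item $\Phi_{a'}(w+\delta)A^0_\delta(w)=A^{0,+}_{p\delta+a-a'}(w^+)\Phi_a(w)$.
\item $\varphi_\sigma=\Gamma_{\sigma^+}\Phi_{a_\sigma}(w_\sigma)\Gamma_\sigma^{-1}$.
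\end{enumerate}
\end{proposition}
\begin{proof}
It is enough to treat $T=V_s$. We first work either in the fibre at a nonsingular center, or over the $p$-adic completion of $B$ with the lift $z\mapsto z^p$. For $E'\ge pE$, logarithmic crystalline Frobenius maps $H_E$ at $s$ to $H_{E'}$ at $ps$. On a chart with a logarithmic Frobenius lift $\phi$ it is
\[
\omega\longmapsto(\phi^*F/F^p)^s\,\phi^*\omega,\qquad \phi^*F_i/F_i^p\equiv1\pmod p.
\]
On overlaps the homotopies are given by the Taylor series of the connection, with increments divisible by $p$. Each application of the connection raises the degree in $s$ by one. So the image of a basic \v Cech cocycle is a sum of terms of degree at most $j+O(1)$ in $s$ which are divisible by $p^j/j!$. This sum converges for $|s|\le p^{1/2}$ and is bounded there by $p^{O(1)}$.

On that polydisc the target complex is integral, and its cohomology is free and commutes with base change. So the matrix of Frobenius is analytic with the same bound. By Poincar\'e duality, its inverse is $p^{-m}$ times the transpose of the Frobenius for $-s$, so the inverse has these properties too. Frobenius intertwines multiplication by $F^u$ and by $F^{pu}$. We now restrict to the flat and pass to the fixed basis of $\cH$. This gives a matrix which satisfies (1), and satisfies (2) with $A$ in place of $A^0$.

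At a nonsingular center this matrix is $\Phi_a$. Assertion (3) is then the theorem of Berthelot and Ogus that crystalline cohomology identifies congruent fibres by parallel transport \cite{BO}.

At a singular center, call the matrix $\Phi(w,z)$. Let $w$ be rational, $p$-integral, and on no wall. After we adjoin a root of $z$ of order prime to $p$, the Kummer covering of the semistable family of \S\ref{ss:euler} becomes log smooth with reduced fibres. So $\Phi(w,z)$ extends meromorphically to the residue disc; see also \cite[\S2.3]{Kedlaya}. As it is horizontal,
\[
\Phi(w,z)\,g(w,z^p)\,z^{pR(w)}=g(w^+,z)\,z^{R(w^+)}\,\Phi_a(w)
\]
for a constant matrix $\Phi_a(w)$. This is the Frobenius of the logarithmic special fibre. The Hyodo--Kato isomorphism \cite[\S\S4--5]{HK} is obtained by specializing the Frobenius-equivariant trivialization over the disc, so it is $\Gamma_\sigma$. This gives (3).

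It remains to see that $\Phi_a(w)$ is meromorphic in $w$. Let $e$ be the spectral projector for an eigenvalue $\mu$. The integer $i=\mu^+(w^+)-p\mu(w)$ depends only on $a$ and is $O(pQ)$. By the last display, $\Phi_a(w)e$ is the coefficient of $z^i$ in $\Phi(w,z)g(w,z^p)e$. Since $\Phi(w,z)$ has a pole of order $O(pQ)$, only $O(Q)$ of the $g_j$ contribute. So $\Phi_a(w)e$ is given by a finite sum of Laurent coefficients of $\Phi$ times rational functions of $w$, and this sum satisfies (1). Likewise $e\Phi_a^{-1}$ is the coefficient of $z^{-i}$ in $eg(w,z^p)^{-1}\Phi(w,z)^{-1}$. Identity (2) holds at our rational points by \eqref{eq:limit}, and these points are dense in $\Z_p^k$.
\end{proof}

\subsection{Linear relations among contiguity matrices}

Fix a bounded integer $h\ge1$. A \emph{relation} is a $\tau\times\tau$ matrix $P(w,v)$, analytic on $\mathbb D\times\mathbb D$ over $\C_p$, such that
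\[
\tr\bigl(P(w,w+\delta)A^0_\delta(w)\bigr)=0\quad\text{for all }\delta\in h\Z^k.
\]
Let $\cA=\cA_h$ be the sheaf of matrices annihilated by all relations. It plays the role of the linear span of the contiguity matrices at the center.

\begin{lemma}\label{lem:A}
At pairs $(w,v)$ on no wall, $\cA$ is a subbundle. Its fibres have the following properties.
\begin{enumerate}
\item $A^0_\delta(w)\in\cA(w,w+\delta)$ for $\delta\in h\Z^k$, and $\cA(v,v')\cA(w,v)\subset\cA(w,v')$. The inverse of an invertible element of $\cA(w,v)$ lies in $\cA(v,w)$.
\item If $a\equiv a'\pmod h$, then $\Phi_{a'}(v)\cA(w,v)\Phi_a(w)^{-1}=\cA^+(pw-a,pv-a')$.
\item There is a polynomial $\Delta_0$ of degree $Q^{O(1)}$ and Gauss norm $1$ with the following property. If $w,v\in\Z_p^k$, $|\Delta_0(w)|=1$, and $v\equiv w\pmod{p^L}$ with $L\geq 1$, then $\cA(w,v)$ contains a matrix congruent to $1$ modulo $p^L$.
\end{enumerate}
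\end{lemma}
\begin{proof}
By the cocycle identity, $\cA$ is stable under multiplication by the $A^0_\delta$ on either side. So, away from the walls, the locus where it is not a subbundle is stable under $(h\Z^k)^2$. No nonzero analytic function vanishes on an orbit, so this locus is empty.

Let $P$ be a relation and $\gamma$ a section of $\cA$. For fixed $w$, the function $(v,v')\mapsto\gamma(w,v)P(w,v')$ is again a relation. This proves that $\cA$ is closed under products. The statement about inverses follows by counting dimensions.

If $P^+$ is a relation at the next step, then Proposition~\ref{prop:frob}(2) shows that
\[
\Phi_a(w)^{-1}P^+(pw-a,pv-a')\Phi_{a'}(v)
\]
is a relation once denominators are cleared. This gives one inclusion in (2). The sequence of flats and centers is periodic, so all the ranks agree and equality holds.

For (3), let $\xi$ be a Pl\"ucker vector of $\cA$ with coprime analytic entries. Write $|\cdot|_r$ for the Gauss norm of radius $r$, normalize by $|\xi|_1=1$, and let $\bar\xi$ be the reduction, a vector of polynomials. We claim that $\deg\bar\xi=Q^{O(1)}$.

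Take digits $a\equiv a'\pmod h$ for which the walls in $w^+$ of Proposition~\ref{prop:frob}(1) are units. Put $\xi'(w,v)=\xi^+(pw-a,pv-a')$ and $r=p^{1/2}$. By (2), $\Psi\xi'=y\xi$, where $\Psi$ is an analytic matrix with $|\Psi|_r\le p^{Q^{O(1)}}$ and $|\Psi^{-1}|_1\le p^{O(1)}$. The scalar $y$ is analytic, because the entries of $\xi$ are coprime. So $|y|_r\ge|y|_1\ge p^{-O(1)}|\xi'|_1$, and
\[
r^{\deg\bar\xi}\le|\xi|_r\le p^{Q^{O(1)}}\,|\xi'|_r/|\xi'|_1\le p^{Q^{O(1)}}r^{\,j}.
\]
Here $j$ is the multiplicity of $\bar\xi^+$ at $(-a,-a')$. The last step is the logarithmic convexity of Gauss norms inside that residue disc.

The multiplicities of a nonzero polynomial at the points of $\F_p^{2k}$ have mean at most its degree divided by $p$ \cite{DKSS}. The allowed pairs $(a,a')$ have density bounded below. So we can choose them so that
\[
\deg\bar\xi\le Q^{O(1)}+O(\deg\bar\xi^+/p).
\]
Applying this at the step of the period where the degree is largest proves the claim.

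It follows that $\bar\xi(w,w+\delta_0)\not\equiv0$ for some $\delta_0\in h\Z^k$ with entries $Q^{O(1)}$. Let $\Delta_0$ be a lift of a nonzero entry of this vector, multiplied by the denominators of $(A^0_{\delta_0})^{\pm1}$. Under the hypotheses of (3), the integral lattices of $\cA(w,v+\delta_0)$ and $\cA(w,w+\delta_0)$ agree modulo $p^L$. So the first contains a matrix congruent to $A^0_{\delta_0}(w)$. Multiply it on the left by $A^0_{\delta_0}(v)^{-1}$.
\end{proof}

Elements of $\cA$ intertwine the spectral projectors and the nilpotent parts of $R$, since these identities are relations.

\section{Hodge filtrations in general position}\label{sec:position}

We now prove Theorem~\ref{thm:position}.

\subsection{The choice of the prime}

We choose four bounded constants, in this order.
\begin{itemize}
\item An integer $J>2N/\eps$, the number of Frobenius steps.
\item A number $\eta>0$, small in terms of $N$, $J$, and $\eps$.
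\item An integer $H$ such that every subset of $\square_{H}$ of density at least $\eta$ contains a translate of $h'\square_{\tau^2}$ for some $1\le h'\le H$. It exists by the multidimensional Szemer\'edi theorem \cite{FK}.
\item A large integer $L$, the relative precision.
\end{itemize}
Put $H_1=H^{\tau^2+1}$.

A \emph{Hodge covector} $\kappa(w,t)$ is a member of the dual of the adapted basis of $T$, for a chamber which meets some $b_\sigma+u\cdot[0,1]^k$. There are $Q^{O(1)}$ of them, and they obey the same bounds as $A_\delta$. For each $b_\sigma$, each $\kappa$, and each $h\le H_1$, let $\Omega_h(w,t)$ be the matrix with rows
\[
\kappa(w+\delta,t)A_\delta(w,t),\qquad\delta\in h\square_\tau.
\]
By Lemma~\ref{lem:cube}, its kernel at the generic $w$ is stable under $h\Z^k$, whether $t$ is generic or specialized. In case (I), choose a nonzero minor of the largest size, and a nonzero coefficient $q(t)\in\Z[t]$ of its numerator as a polynomial in $w$. The \emph{special points} are $0,1,\infty$ and the roots of all these $q$. In cases (II) and (III), the point $t=1$ counts as special.

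Let $K_0=Q^{O(1)}$ be large compared with $Q^2$ and with all the degrees and levels met so far. Let $K_1$ be the dimension of the space of $\tau\times\tau$ matrix polynomials $P(v)$ of degree at most $K_0^2$. For each $b_\sigma$, each special center, and each $h\le H_1$, consider the linear map
\[
\mathrm{Ev}_h(w):\ P\longmapsto\Bigl(\tr\bigl(P(w+\delta)A^0_\delta(w)\bigr)\Bigr)_{\delta\in h\square_{K_1}}.
\]
By Lemma~\ref{lem:cube}, its kernel at the generic $w$ is spanned by relations. Choose a nonzero minor of the largest size for it as well.

We have listed $Q^{O(1)}$ objects, each of degree and logarithmic height $Q^{O(1)}$. So all but $Q^{O(1)}$ primes have the following properties: the special points are distinct modulo $p$, the leading coefficients of the $q$ are units, and the chosen minors of the $\mathrm{Ev}_h$ have Gauss norm $1$ at every place above $p$. Also $M(s)$ has $O(Q)$ prime factors. We fix such a prime $p\nmid M(s)$ between two large bounded powers of $Q$. The constant $A$ is chosen last.

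The special points form a Galois-stable set and are distinct modulo $p$, so they are unramified. As the center of a residue disc we use its special point if there is one, and its Teichm\"uller point otherwise.

\subsection{The seminorm of a Hodge covector}

Fix $b_\sigma$, $t$, and the center. The rank of $\cA_h$ is at most $\tau^2$, so there is an $h\le H^{\tau^2}$ with
\begin{equation}\label{eq:h}
\cA_{hh'}=\cA_h\quad\text{for all }h'\le H.
\end{equation}
By Lemma~\ref{lem:A}(2), the same $h$ works at all Frobenius iterates. We write $\cA=\cA_h$.

We only evaluate at points $w$ which are congruent modulo $\Z^k$ to some $w_{\sigma}$ and have logarithmic height $O(Q)$. By genericity these lie on no wall. Such a point is \emph{tame} if all walls of level at most $K_0$ are units there. At a tame point $g_j$ is integral for $j\le K_0$, and $\operatorname{ord}_pg_j\ge-O(j/p+Q+\log j)$ for all $j$. Since $|z|\le p^{-1/d}$, this gives
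\begin{equation}\label{eq:tail}
|g_j(w)z^j|\le|z|^{j/2}\qquad(j\geq1).
\end{equation}
The same holds for $g^{-1}$.

A point $w$ is \emph{regular} if $w+\delta$ is tame for all $\delta\in\square_{H_1K_1}$, and if $\Delta_0$ and the relevant minors, scaled to Gauss norm $1$, are units at $w$. The relevant minors are the chosen ones of the maps $\mathrm{Ev}$, and a largest nonzero minor of each $\Omega(\cdot,t)$, which we take to be the chosen one if $t$ is not special. Regularity depends only on $w$ modulo $p$. It fails for a proportion $Q^{O(1)}/p$ of the residue classes.

Fix $\kappa$ and put $\psi(w)=\kappa(w,t)g(w,z)$. For $w$ regular and $y$ in the image of some $e_\nu$, define
\[
\|y\|_w=\max_{\delta\in h\square_{K_1}}|\psi(w+\delta)A^0_\delta(w)y|.
\]
This can be arbitrarily small compared with $|y|$. The next lemma shows that $\psi$ nevertheless behaves like a rational function of low degree at the scale $\|y\|_w$.

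\begin{lemma}\label{lem:model}
There is a matrix $P(v)$ of rational functions, of degree $O(K_0^2)$ and Gauss norm at most $\|y\|_w$, with denominator a unit at tame points, such that
\begin{equation}\label{eq:model}
|\psi(v)\gamma y-\tr(P(v)\gamma)|\le p^{-L}\,|\gamma|\,\|y\|_w
\end{equation}
for all tame $v$ and all $\gamma\in\cA(w,v)$. Moreover, $\|y\|_w$ is unchanged if $h$ is replaced by $hh'$ with $h'\le H$.
\end{lemma}
\begin{proof}
Suppose first that $t$ is not a special point. Put $S=g(w,z)^{-1}\ker\Omega_h(w,t)$. We claim that
\begin{equation}\label{eq:kernel}
\psi(v)\gamma e_\nu S=0.
\end{equation}
To see this, treat $w$ and $z$ as indeterminates. Cramer's rule for the chosen minor gives a matrix $\Pi(w,t)$ whose columns span the generic kernel of $\Omega_h$. They also span the kernel at our point. By \eqref{eq:limit}, the span of $g^{-1}\Pi$ over $\C_p(w)(\!(z)\!)$ is stable under the shifts $\sum_\nu z^{\nu(\delta)}A^0_\delta e_\nu$. For suitable $\delta$ the summands have distinct $z$-adic slopes, so this span is stable under each $e_\nu$. Hence the Laurent series
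\[
\kappa(v,t)\,g(v,z)\,\gamma\, e_\nu\, g(w,z)^{-1}\Pi(w,t)
\]
vanishes when $(v,\gamma)=(w+\delta,A^0_\delta(w))$ with $\delta\in h\Z^k$. Each of its coefficients therefore gives a relation, and so vanishes on $\cA$. The series converges at our points by \eqref{eq:tail}. This proves \eqref{eq:kernel}.

We may thus change $y$ by an element of $e_\nu S$. The entries of $\Omega_hgy$ are $z^{\nu(\delta)}\psi(w+\delta)A^0_\delta(w)y$, and $g^{\pm1}$ and $e_\nu$ are integral. If the center is not special, then $\Omega_h$ is integral and the chosen minor is a unit. So Cramer's rule lets us arrange that $|y|=\|y\|_w$. If the center is special, then $|q(t)|$ is a power of $|z|$ with exponent bounded by $\deg q$. Since $K_0$ is large, we can then arrange that $|y|\le|z|^{-K_0/8}\|y\|_w$.

Now let $t$ be arbitrary, and put
\[
P_0(v)=y\,\kappa(v,t)\sum_{j\le K_0}g_j(v)z^j.
\]
If $z=0$, the left side of \eqref{eq:model} vanishes for $P_0$. Otherwise \eqref{eq:tail} bounds it by $|z|^{K_0/4}|\gamma|\,\|y\|_w$, which is enough. If the center is not special, we take $P=P_0$. If it is special, the chosen minor of $\mathrm{Ev}_h(w)$ is a unit. So we can subtract a specialized relation from the numerator of $P_0$ to make its Gauss norm equal to the norm of its image under $\mathrm{Ev}_h(w)$. By \eqref{eq:model}, that norm is $\|y\|_w$.

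We have identified $\|y\|_w$ with the distance to the kernel of $\Omega_h$ in the first case, and of $\mathrm{Ev}_h$ in the second. By \eqref{eq:h} and \eqref{eq:kernel}, these kernels do not change when $h$ is replaced by $hh'$. This gives the last assertion.
\end{proof}

In particular, for regular $w$ and $v$ and for $\gamma\in\cA(w,v)$,
\begin{equation}\label{eq:transport}
|\psi(v)\gamma y|\le\|\gamma y\|_v\le|\gamma|\,\|y\|_w.
\end{equation}
Put $Y=K_0^3$. A \emph{box} is a translate of $h\square_Y$.

\begin{lemma}\label{lem:most}
Suppose that all points of the box $w+h\square_Y$ are regular. Then
\[
|\psi(w+\delta)A^0_\delta(w)y|=\|y\|_w
\]
for all but a proportion $2\eta$ of the $\delta\in h\square_Y$.
\end{lemma}
\begin{proof}
We may assume that $\|y\|_w=1$. The matrices $A^0_\delta(w)^{\pm1}$ are integral, so \eqref{eq:transport} gives $\|A^0_\delta y\|_{w+\delta}=1$ throughout the box. Let $\bar P$ be the reduction of the matrix in Lemma~\ref{lem:model}. We must bound the number of zeros of
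\[
\zeta(\delta)=\tr\bigl(\bar P(w+\delta)\bar A^0_\delta(w)\bigr).
\]
Fix $h'\le H$, and consider the linear forms $\gamma\mapsto\tr(\bar P(v+\delta)\bar A^0_\delta(v)\gamma)$ over $\overline\F_p(v)$. By Lemma~\ref{lem:cube}, those with $\delta\in hh'\square_{\tau^2}$ span all those with $\delta\in hh'\Z^k$. This remains true after specializing $v=w+\delta_1$, wherever the forms are defined, unless a fixed nonzero minor of degree $O(K_0^2)$ vanishes there. We discard those $\delta_1$, for all $h'$. They form a proportion $O(K_0^2/Y)$ of the box.

Suppose that $\zeta$ vanishes on $\delta_1+hh'\square_{\tau^2}$ for one of the remaining $\delta_1$. Then it vanishes on $\delta_1+hh'\square_{K_1}$. By the last assertion of Lemma~\ref{lem:model}, $\|A^0_{\delta_1}y\|_{w+\delta_1}<1$, a contradiction. So the remaining zeros contain no such pattern. We conclude by tiling the box with translates of $h\square_H$ and using the choice of $H$.
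\end{proof}

\subsection{Random digits}

Let $\sigma$ be random in $G_\Q$ and put $\sigma_i=\Fr^{-i}\sigma$. We write $b_i,w_i,a_i,z_i$ for the data at $\sigma_i$. Let $M_1$ be the denominator of $b$. We condition on the restriction of $\sigma$ to
\[
\Q\bigl(\zeta_{M_1},\lambda^{1/M_1},(\lambda-1)^{1/M_1}\bigr),
\]
a field of degree at most $dQ^3$. This fixes the $b_i$, the centers, the $z_i$, the numbers $z_i^{\mu(0)}$, and $h$.

Take $A$ large. By Lemma~\ref{lem:disc}, each value of $(a_{-L},\dots,a_J)$ then has probability within a factor $2$ of the uniform one. By the same lemma, the probability that $w_0$ lies on any given real hyperplane is less than $\eta$ times this.

Divide $\square_{p-1}$ into boxes and a remainder of density $Q^{O(1)}/p$. A \emph{cell} is given by fixing $a_{-L},\dots,a_{-1}$ and a box for each of $a_0,\dots,a_J$. It is \emph{good} if $w_0,\dots,w_J$ are regular throughout the cell and the chamber of each $b_i+u\cdot w_i$ is constant on it. The complement of the good cells has probability $Q^{O(1)}/p$.

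Fix a good cell and one point $\sigma^*$ in it. For $\sigma$ in the cell we have $w_0\equiv w_0^*\pmod{p^L}$. By Lemma~\ref{lem:A} we can choose $\gamma_i\in\cA(w_i^*,w_i)$ with
\begin{equation}\label{eq:gamma}
\gamma_0\equiv1\pmod{p^L},\qquad\gamma_{i+1}=\Phi_{a_i}(w_i)\,\gamma_i\,\Phi_{a_i^*}(w_i^*)^{-1}.
\end{equation}
Let $I\subset\{1,\dots,J\}$, and choose a Hodge covector $\kappa_i$ for each $i\in I$. Define
\[
\theta_{i,\nu}=\psi_i(w_i)\gamma_ie_\nu,\qquad\theta_i=\sum_\nu z_i^{\nu(w_i)}\theta_{i,\nu}.
\]
Let $O_i$ be the space of covectors which vanish, for every $\nu$, on the vectors $y$ in the image of $e_\nu$ with $\|y\|_{w_i^*}=0$. This space is constant on the cell, and $\theta_i\in O_i$ by \eqref{eq:transport}.

\begin{proposition}\label{prop:generic}
A nonzero multilinear form on $\prod_{i\in I}O_i$ vanishes at $(\theta_i)_{i\in I}$ on at most a proportion $O(\eta)$ of the cell. The implied constant depends only on $N$ and $J$.
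\end{proposition}
\begin{proof}
Decompose the form according to the gradings. Let $\Pi$ be a nonzero component, of multidegree $(\nu_i)$. Each seminorm $\|\cdot\|_{w_i^*}$ is the maximum of finitely many covectors. Let $\|\Pi\|>0$ be the largest absolute value of $\Pi$ on a tuple of these covectors.

Define $\tilde w_i$ and $\tilde\gamma_i$ by the same recursions as $w_i$ and $\gamma_i$, with the same digits, but starting from $\tilde w_0=w_0^*$ and $\tilde\gamma_0=1$. Put $\tilde\theta_i=\psi_i(\tilde w_i)\tilde\gamma_ie_{\nu_i}$. This covector depends only on $a_0,\dots,a_{i-1}$. By Proposition~\ref{prop:frob}(1), there is a constant $c$, independent of $L$, such that
\[
|\tilde\gamma_i^{\pm1}|\le p^c,\qquad|\gamma_i-\tilde\gamma_i|\le p^{c-L},\qquad w_i\equiv\tilde w_i\pmod{p^L}.
\]
Lemma~\ref{lem:model} then gives $|(\theta_{i,\nu_i}-\tilde\theta_i)y|\le p^{c-L}\|y\|_{w_i^*}$.

Start from a tuple on which $|\Pi|=\|\Pi\|$, and replace its entries by the $\tilde\theta_i$ in increasing order of $i$. At step $i$, the other entries contract $\Pi$ to a vector $y$ which does not depend on $a_{i-1}$. By Proposition~\ref{prop:frob}(2), replacing $a_{i-1}$ by $a_{i-1}-\delta$ replaces $(\tilde w_i,\tilde\gamma_i)$ by $(\tilde w_i+\delta,A^0_\delta\tilde\gamma_i)$. So Lemma~\ref{lem:most} and \eqref{eq:transport} give
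\[
|\tilde\theta_iy|=\|\tilde\gamma_iy\|_{\tilde w_i}\ge p^{-c}\|y\|_{w_i^*}
\]
for all but a proportion $2\eta$ of the values of $a_{i-1}$. Hence $|\Pi(\tilde\theta)|\ge p^{-cJ}\|\Pi\|$ outside a proportion $O(\eta)$ of the cell. For $L>2cJ$ it follows that $|\Pi((\theta_{i,\nu_i}))|=|\Pi(\tilde\theta)|$ there. This value is nonzero and depends only on the digits.

It remains to exclude cancellation between different components. This arises only at a singular center. All the $|z_i|$ are equal, and in the full form the component $\Pi$ is multiplied by a number of absolute value $|z_0|^{\sum\nu_i(w_i)}$. Fix the digits, so that $w_i-p^iw_0$ is constant. If two components have the same absolute value, then $\sum_ip^i(\nu_i-\nu_i')(w_0)$ takes a prescribed real value. This linear form is nonzero, since the $\nu_i$ have integer coefficients of size $O(Q)$. So $w_0$ lies on a given hyperplane, which has conditional probability $O(\eta)$.
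\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:position}]
Fix a basis of $D_\sigma(\rho)$ adapted to the filtration, and let $\kappa'$ run through the dual basis. Each step of the filtration of $D_\sigma(T\otimes\rho)$ is cut out by some of the $\kappa\otimes\kappa'$, where $\kappa$ runs through the Hodge covectors of the chamber at $\sigma$. Call $\sigma$ \emph{bad} if one of these covectors kills $D_\sigma(\mathsf L)$ but not $D_\sigma(\mathsf X)$. It is enough to show that the bad set has measure at most $\eps$.

Work in a good cell. Let $I$ have $N+1$ elements, and choose $\kappa_i\otimes\kappa'_i$ for $i\in I$. Let $y_\sigma$ span $(\Gamma_\sigma\gamma_0\otimes1)^{-1}D_\sigma(\mathsf L)$. By Proposition~\ref{prop:frob}(3) and \eqref{eq:gamma}, the line $D_{\sigma_i}(\mathsf L)$ is spanned by
\begin{equation}\label{eq:line}
x_i=\Bigl(g(w_i,z_i)\sum_\nu z_i^{\nu(w_i)}\gamma_ie_\nu\otimes1\Bigr)\Psi_i\,y_\sigma.
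\end{equation}
Here $\Psi_i$ is an automorphism which is constant on the cell. It collects the Frobenius matrices at $\sigma^*$, the Frobenius of $\rho$, the numbers $z_i^{\mu(0)}$, and the unipotent part of $z_i^R$. Thus $\kappa_i\otimes\kappa_i'$ kills $x_i$ exactly when $(\theta_i\otimes\kappa_i')\Psi_i$ kills $y_\sigma$.

Put $O_i'=(O_i\otimes\kappa_i')\Psi_i$. Since $|I|>N$, there is a minimal subset $I'\subset I$ such that every tuple in $\prod_{i\in I'}O_i'$ is linearly dependent. Pick $i_0\in I'$. By minimality and Proposition~\ref{prop:generic}, the covectors $(\theta_i\otimes\kappa_i')\Psi_i$ for $i\in I'\setminus\{i_0\}$ are independent outside a proportion $O(\eta)$ of the cell. When they are independent, their span contains $O'_{i_0}$.

Suppose that they are independent, and that $\kappa_i\otimes\kappa_i'$ kills $x_i$ for all $i\in I$. Then $O'_{i_0}$ kills $y_\sigma$. So every graded component of $(1\otimes\kappa'_{i_0})\Psi_{i_0}y_\sigma$ has seminorm zero. By \eqref{eq:limit}, \eqref{eq:transport}, and \eqref{eq:line}, the vector $(1\otimes\kappa'_{i_0})x_{i_0}$ lies in the kernel of $\Omega_h$ at $\sigma_{i_0}$. As $w_{i_0}$ is regular, this kernel is the fibre of a submodule for $h\Z^k$. By Proposition~\ref{prop:invariants} it is stable under $G^0$, and it is contained in $\ker\kappa_{i_0}$. Therefore $\kappa_{i_0}\otimes\kappa'_{i_0}$ kills $D_{\sigma_{i_0}}(\mathsf X)$.

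Sum over the choices of $I$ and of the covectors. For small $\eta$ we find that, with probability at least $1-\eps/2$, at most $N$ of $\sigma_1,\dots,\sigma_J$ are bad. The map $\sigma\mapsto\sigma^+$ preserves Haar measure. So the bad set has measure at most $N/J+\eps/2<\eps$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:open}}

We first combine Theorem~\ref{thm:position} with purity.

\begin{proposition}\label{prop:ideal}
Given $n$, $d$, and $\eps>0$, there is an $A$ such that, whenever $s$ is $(Q,A)$-generic in a flat, some prime $p$ has the following property. Let $\lambda$ have degree at most $d$, and let $\rho$ be zero or the $p$-adic representation of a newform. Suppose that a simple ideal $\fh\subset\fg_s$ has a nonzero Hodge degree on a set of $\sigma$ of measure greater than $2\eps$. Then $\fh\subset\fa(V_s\oplus\rho)$, where $\fh$ acts by zero on $\rho$.
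\end{proposition}
\begin{proof}
Put $\fa=\fa(V_s\oplus\rho)$. We apply Theorem~\ref{thm:position} to
\[
\mathsf L=\det\fa\subset{\textstyle\bigwedge}(\End V_s)\otimes{\textstyle\bigwedge}(\End\rho).
\]
The span $\mathsf X$ is Galois stable. Both $\mathsf L$ and $\det\mathsf X$ are de Rham and pure of weight zero, so they come from algebraic Hecke characters of weight zero. Hence each has opposite Hodge degrees at $\sigma$ and at its complex conjugate $\bar\sigma$. It follows that if the conclusion of Theorem~\ref{thm:position} holds at both $\sigma$ and $\bar\sigma$, then all Hodge degrees of $\mathsf X$ at $\sigma$ are equal. So outside a set of measure $2\eps$, the only Hodge degree of $\End\mathsf X$ is zero.

Thus $\fh$ does not embed in $\End\mathsf X$, and it acts by zero on $\mathsf X$. In particular it normalizes $\fa$. Then $[\fh,\fa]$ is an ideal of $\fh$ contained in $\fa$. It is nonzero, for otherwise the Galois group would act on $\fh$ through a finite quotient, and all Hodge degrees of $\fh$ would vanish.
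\end{proof}

We need two facts about a fixed datum in case (I). The first is the theorem of Cadoret and Tamagawa \cite[Theorem 1.1]{CT}. Consider an $\ell$-adic local system on a curve over a number field, and suppose that every open subgroup of its geometric monodromy group has finite abelianization. Then at all but finitely many points of degree at most $d$, the Galois image is open in the arithmetic monodromy group. Our local systems come from geometry, so the hypothesis holds. For a fixed $\ell$ we obtain
\begin{equation}\label{eq:CT}
\fa(V_s)\supset\fm\quad\text{for all but finitely many $\lambda$ of degree at most $d$.}
\end{equation}

Second, the geometric monodromy group is the stabilizer of those tensors which extend to the total space of the family. So $D_\sigma(\fm)$ is a fibre of the Lie algebra of the differential Galois group of the conjugate equation. After a finite covering of $B$, each simple factor of this Lie algebra underlies an irreducible complex variation of Hodge structure.

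\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $f$ have weight $k_f\ge2$ and occur in $V_s$, and suppose that $M(s)$ is large in terms of $n$ and $d$. Take $\eps=1/4$ and $A$ as in Proposition~\ref{prop:ideal}. By Lemma~\ref{lem:flat}, $s$ is $(Q,A)$-generic in a flat $C$ which contains a nonresonant point $s'$ with $M(s')<M(s)$. It is enough to show that $f$ occurs in $V_{s'}$. By Lemma~\ref{lem:indep} we may work at the prime $p$ of Proposition~\ref{prop:ideal}.

The simple quotient $\Ad\rho_f$ of $\fa=\fa(V_s\oplus\rho_f)$ factors through $\fa(V_s)$, and hence through the image of \eqref{eq:constant}. A simple quotient of a subalgebra of a product factors through one of the projections, since otherwise the iterated bracket of their kernels would map onto it. So $\Ad\rho_f$ is a quotient of $\fa(\Theta)$, or of the image of $\fa$ in a simple ideal $\fh\subset\fg_s$.

In the second case $\fh$ has the Hodge degree $k_f-1\neq0$ at every $\sigma$. So $\fh\subset\fa$ by Proposition~\ref{prop:ideal}. Then $\fh$ maps onto $\Ad\rho_f$ while acting by zero on $\rho_f$, which is absurd. Hence $f$ occurs in $\Theta$. By Corollary~\ref{cor:constant} it occurs in $V_{s'}$.

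(2) By (1), only finitely many data modulo $\Z$ need to be considered. For each of them, $\lambda=1$ and the exceptions to \eqref{eq:CT} contribute finitely many twist classes. Suppose that $f$ occurs at any other $\lambda$. By \eqref{eq:upper} and \eqref{eq:CT}, $\Ad\rho_f$ is a simple factor of $\fm$. This factor has Hodge degrees $0$ and $\pm(k_f-1)$. If $k_f\ge3$, Griffiths transversality makes its Hodge filtration horizontal, contrary to irreducibility.
\end{proof}

Theorem~\ref{thm:intro} follows by taking $d=1$.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Say that $(s,\lambda)$ is \emph{full} if $\fa(V_s)\supset\fm$ for some $\ell$. By \eqref{eq:upper}, this means that a Levi subalgebra of $\fa(V_s)$ has the dimension of $\fm$. Fullness implies all the assertions, by Lemma~\ref{lem:indep} and because $\mathfrak{sl}_n$ has no proper semisimple subalgebra of rank $n-1$.

Take $\eps_0$ as in Lemma~\ref{lem:interlace}, and take $A$ as in Proposition~\ref{prop:ideal} for $\eps=\eps_0/3$. Let $M_2$ be such that Lemma~\ref{lem:flat} applies whenever $M(s)>M_2$. Let $\Lambda(n,d)$ consist of $0$, $1$, and the exceptions to \eqref{eq:CT} for all $s$ with $M(s)\le M_2$. Fix $\lambda\notin\Lambda(n,d)$ of degree at most $d$. We show by induction on $M(s)$ that $(s,\lambda)$ is full for every $s$ with large monodromy.

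Let $M(s)>M_2$. The monodromy is infinite, so for some conjugate $cs$ the two sets of parameters do not interlace on the circle \cite[Theorem 4.8]{BH}. Apply Lemma~\ref{lem:flat} with this $c$, and with the linear forms which decide resonance, interlacing, Kummer induction, and the type of $\fm$. We obtain a flat $C$ in which $s$ is generic, and a point $s'\in C$ of smaller denominator with large monodromy of the same type. By induction $(s',\lambda)$ is full, so $\fm$ normalizes $\fg_{s'}$. Now $\mathfrak{sl}_n/\fm$ is zero or an irreducible $\fm$-module. So $\fg_{s'}$ is $0$, $\fm$, $\mathfrak{sl}_n$, or one of the two factors of $\fm=\mathfrak{so}_4$. The same description applies to $\fg_s$ up to isomorphism of its representation.

If $\fg_s=0$, then \eqref{eq:constant} shows that $\fa(V_s)$ and $\fa(V_{s'})$ have isomorphic Levi subalgebras for every $\ell$, and we are done.

Otherwise, consider a $\sigma$ for which $c_\sigma s$ does not interlace. The invariant Hermitian form is then indefinite \cite[Corollary 4.7]{BH}, so $V_s$ has at least two Hodge degrees at $\sigma$. If $\fg_s$ acts irreducibly, the Hodge cocharacter cannot centralize it. Suppose instead that $\fg_s$ acts as a factor of $\mathfrak{so}_4$. The two factors of $\fm$ are exchanged by the reflection at $t=1$, so they have the same Hodge degrees. Hence the degrees of $V_s$ have the form $j-i,j,j,j+i$ with $i>0$. A cocharacter centralizing $\fg_s$ would have weights of even multiplicity. In both cases $\fg_s$ has a nonzero Hodge degree at $\sigma$.

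These $\sigma$ have measure at least $\eps_0>2\eps$. So $\fg_s\subset\fa(V_s)$ at the prime $p$. This proves fullness, unless $\fg_s$ is a factor of $\mathfrak{so}_4$. In that case \eqref{eq:constant} gives $r(V_s)=1+r(\Theta)\ge r(V_{s'})=2$, which again proves fullness.
\end{proof}

\section{Appendix: The distribution of conjugate data}

Here we collect the elementary facts about rational points used above.

\begin{lemma}\label{lem:disc}
Let $w\in\Q^k$ satisfy $\nu\cdot w\notin\Z$ for all integer vectors with $0<|\nu|\le R$. Let $c$ be uniformly distributed in a coset of an open subgroup of $\widehat\Z^\times$ of index $j$. Then the discrepancy of $cw$ modulo $\Z^k$ is $O_k(jR^{-1/7})$.
\end{lemma}
\begin{proof}
If $0<|\nu|\le R^{1/2}$, then $\nu\cdot w$ has order $q>R^{1/2}$ in $\Q/\Z$. Expand the indicator function of the coset in Dirichlet characters, and use the bound $\sqrt q$ for Gauss sums. The mean of $e^{2\pi ic\,\nu\cdot w}$ then has absolute value at most $j\sqrt q/\varphi(q)=O(jR^{-1/6})$. The Erd\H os--Tur\'an--Koksma inequality gives the result.
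\end{proof}

\begin{lemma}\label{lem:flat}
Fix $A$ and a finite set of integral linear forms on $\Q^e$. If $M(s)$ is large enough, then $s$ is $(Q,A)$-generic in a flat $C$, with $Q\le(\log M(s))^{O(1)}$. Moreover, for each $c\in\widehat\Z^\times$ there is an $s'\in C$ with $M(s')<M(s)$ and the following property. At suitable representatives of $cs$ and $cs'$, the given forms have the same integer parts, and the same ones among them are integers.
\end{lemma}
\begin{proof}
Let $\mathcal R=\{\nu\in\Z^e:\nu\cdot s\in\Z\}$. Put $T_0=\log M(s)$ and $T_{i+1}=T_i^{A'}$, with $A'$ large in terms of $A$ and $e$. One of the $e+1$ intervals $[T_i,T_{i+1})$, $0\le i\le e$, contains no successive minimum of $\mathcal R$. Let $C$ be the flat through $s$ on which all $\nu\in\mathcal R$ with $|\nu|<T_i$ are constant. By Cramer's rule and Minkowski's theorem, we can choose $b$ and the $u_j$ within the bound $Q=T_i^{2e}$. Since $M(s)>Q$, the flat is not a point. A relation of size at most $Q^A$ among the coordinates $w$ would give an element of $\mathcal R$ of size $Q^{A+O(1)}<T_{i+1}$ which is not constant on $C$. There is no such element, so $s$ is generic.

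By genericity, a given form which is an integer at $cs$ is constant on $cC$. Fixing the integer parts of the nonconstant forms defines a polytope in the unit cube of the coordinates on $cC$. It has nonempty interior, and its vertices have denominators $Q^{O(1)}$. The barycenter of $k+1$ affinely independent vertices is an interior point with denominator $Q^{O(1)}<M(s)$. We take this point as $cs'$.
\end{proof}

\begin{lemma}\label{lem:interlace}
For each $n$ there is an $\eps_0>0$ such that, for every datum of length $n$ with infinite monodromy, a proportion at least $\eps_0$ of its conjugates do not interlace.
\end{lemma}
\begin{proof}
Otherwise there are such data $s_1,s_2,\dots$ for which the proportion tends to zero. Pass to a subsequence which lies, modulo $\Z^e$, in a flat $C$ of the least possible dimension. Then the shortest relation among the coordinates of $s_i$ on $C$ tends to infinity. By Lemma~\ref{lem:disc}, the conjugates of $s_i$ become equidistributed in the union of the conjugates of $C$. Failure to interlace is an open condition on primitive data, and it holds at some conjugate of $s_1$. So it holds on a set of positive measure, a contradiction.
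\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} S. Ahlgren and K. Ono, \emph{A Gaussian hypergeometric series evaluation and Ap\'ery number congruences}, J. Reine Angew. Math. 518 (2000).

\bibitem{AGLT} M. Allen, B. Grove, L. Long, and F.-T. Tu, \emph{The explicit hypergeometric-modularity method I}, arXiv:2404.00711.

\bibitem{Aoki} N. Aoki, \emph{On some arithmetic problems related to the Hodge cycles on the Fermat varieties}, Math. Ann. 266 (1983).

\bibitem{Beilinson} A. Beilinson, \emph{On the crystalline period map}, Camb. J. Math. 1 (2013).

\bibitem{BBD} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BO} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983).

\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).

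\bibitem{BKSZ} K. B\"onisch, A. Klemm, E. Scheidegger, and D. Zagier, \emph{D-brane masses at special fibres of hypergeometric families of Calabi--Yau threefolds and modular forms}, Comm. Math. Phys. 405 (2024).

\bibitem{CT} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. 162 (2013).

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf, and M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. 42 (2013).

\bibitem{Dwork} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. 105 (1983).

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. 34 (1978).

\bibitem{GL} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

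\bibitem{GLRT} B. Grove, L. Long, E. Rosen, and F.-T. Tu, \emph{The explicit hypergeometric modularity method III}, arXiv:2607.25173.

\bibitem{Hui} C. Y. Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. 20 (2013).

\bibitem{HK} O. Hyodo and K. Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque 223 (1994).

\bibitem{Katz} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton, 1990.

\bibitem{Kedlaya} K. S. Kedlaya, \emph{Frobenius structures on hypergeometric equations}, arXiv:1912.13073.

\bibitem{LS} B. Lawrence and W. Sawin, \emph{The Shafarevich conjecture for hypersurfaces in abelian varieties}, arXiv:2004.09046.

\bibitem{LV} B. Lawrence and A. Venkatesh, \emph{Diophantine problems and $p$-adic period mappings}, Invent. Math. 221 (2020).

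\bibitem{LoS} F. Loeser and C. Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. 66 (1991).

\bibitem{LTYZ} L. Long, F.-T. Tu, N. Yui, and W. Zudilin, \emph{Supercongruences for rigid hypergeometric Calabi--Yau threefolds}, Adv. Math. 393 (2021).

\bibitem{MB} S. Maity and R. Barman, \emph{Explicit hypergeometric modularity of certain weight two and four Hecke eigenforms}, arXiv:2604.02723.

\bibitem{MP} D. McCarthy and M. Papanikolas, \emph{A finite field hypergeometric function associated to eigenvalues of a Siegel eigenform}, Int. J. Number Theory 11 (2015).

\bibitem{Ribet} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977.

\bibitem{RRV} D. P. Roberts and F. Rodriguez Villegas, \emph{Hypergeometric motives}, Notices Amer. Math. Soc. 69 (2022).

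\bibitem{Tsuji} T. Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999).

\end{thebibliography}
\end{document}
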